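\documentclass[letterpaper]{amsart}

\usepackage[letterpaper]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\carea}{c_{\mathrm{area}}}

\title[Large Genus Asymptotics for Siegel--Veech Constants: A Short Proof]{A Short Proof of the Large Genus Asymptotics\\ for Siegel--Veech Constants}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of Aggarwal's theorems on connected strata of Abelian differentials of large genus $g$. They state that the Siegel--Veech constant for saddle connections between two fixed zeros of orders $m_i$ and $m_j$ is $(m_i+1)(m_j+1)\big(1+O(1/g)\big)$, and that the area Siegel--Veech constant is $\frac12+O(1/g)$, uniformly in the stratum. Like the original proof, ours starts from the Eskin--Masur--Zorich formulas and the asymptotics of Masur--Veech volumes. We replace the combinatorial analysis of these formulas by one inequality. It is proved by writing each factorial as an integral over the area of a piece of the surface, which turns the sum over configurations into a product.
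\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Siegel--Veech Constants}

Let $g\ge 2$, and let $\alpha=(m_1,\ldots,m_n)$ be a sequence of positive integers with sum $2g-2$. The \emph{stratum} $\cH(\alpha)$ parametrizes pairs $(X,\omega)$, where $X$ is a compact Riemann surface of genus $g$ and $\omega$ is a holomorphic one-form with labeled zeros $z_1,\ldots,z_n$ of orders $m_1,\ldots,m_n$. The connected components of strata were classified by Kontsevich--Zorich \cite{KZ}.

The metric $|\omega|$ is flat, apart from a cone point of angle $2\pi(m_i+1)$ at each $z_i$. A \emph{saddle connection} is a geodesic segment that meets the zeros exactly in its endpoints. Closed geodesics avoiding the zeros come in parallel families, which sweep out \emph{maximal cylinders}. Suppose that $(X,\omega)$ has area one. For $i\ne j$, write $\mathcal N_{\mathrm{sc}}^{i,j}(L)$ for the number of saddle connections from $z_i$ to $z_j$ of length at most $L$; homologous saddle connections are counted separately. Write $\mathcal N_{\mathrm{area}}(L)$ for the sum of the areas of the maximal cylinders of circumference at most $L$.

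If $\cH(\alpha)$ is connected, then a theorem of Eskin--Masur \cite{EM}, building on work of Veech \cite{Vee}, shows that the limits
\[
c_{\mathrm{sc}}^{m_i,m_j}\big(\cH(\alpha)\big)=\lim_{L\to\infty}\frac{\mathcal N_{\mathrm{sc}}^{i,j}(L)}{\pi L^2};
\qquad
\carea\big(\cH(\alpha)\big)=\lim_{L\to\infty}\frac{\mathcal N_{\mathrm{area}}(L)}{\pi L^2}
\]
exist and take the same values on almost every surface of area one. They are the \emph{saddle connection} and \emph{area Siegel--Veech constants}. The second also has a dynamical meaning. By Eskin--Kontsevich--Zorich \cite[Theorem 1]{EKZ}, the nonnegative Lyapunov exponents of the Hodge bundle along the Teichm\"uller flow satisfy
\begin{equation}\label{ekz}
\sum_{i=1}^g\lambda_i\big(\cH(\alpha)\big)=\frac1{12}\sum_{i=1}^n\frac{m_i(m_i+2)}{m_i+1}+\frac{\pi^2}{3}\,\carea\big(\cH(\alpha)\big).
\end{equation}

\subsection{Large Genus Asymptotics}

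Eskin--Masur--Zorich \cite{EMZ} expressed these constants through Masur--Veech volumes. Their formulas are sums over the ways in which a family of homologous saddle connections can cut a surface into $p\ge1$ pieces, and the number of terms can be exponential in $g$.

Eskin--Zorich \cite{EZ} conjectured an asymptotic formula for the volumes, and also that $\carea$ tends to $\frac12$ away from the hyperelliptic components. Both statements were proved for principal strata by Chen--M\"oller--Zagier \cite{CMZ} and for minimal strata by Sauvaget \cite{Sau18}. Aggarwal \cite{AggV} proved the volume conjecture in general. In an appendix to that paper, Zorich evaluated the terms with $p=1$, which gives sharp lower bounds for both Siegel--Veech constants.

The remaining difficulty is to show that all terms with $p\ge2$ together are negligible. Aggarwal did this in \cite{AggSV}, using six auxiliary inequalities on factorials and multinomial coefficients, followed by a separate chain of estimates for each constant. One of the resulting bounds is an ingredient of Sauvaget's all-order expansion of the volumes \cite{Sau21}. Randecker \cite{Ran} carried the analysis of the same formulas further, to disconnected strata and to loops. A different route was found by Chen--M\"oller--Sauvaget--Zagier \cite{CMSZ}, through intersection theory on compactified strata and quasimodular forms. They obtained the second term in the expansion of $\carea$, as well as the exact value $(m_i+1)(m_j+1)$ for the variant of $c_{\mathrm{sc}}^{m_i,m_j}$ that counts each homologous family once.

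\subsection{Results}

We give a new proof of the two main theorems of \cite{AggSV}, with the same hypotheses and error terms.

\begin{thm}\label{thmsc}
There is an absolute constant $C$ such that, for every connected stratum $\cH(\alpha)=\cH(m_1,\ldots,m_n)$ of genus $g>2$ and all $i\ne j$,
\[
\Big|c_{\mathrm{sc}}^{m_i,m_j}\big(\cH(\alpha)\big)-(m_i+1)(m_j+1)\Big|\le\frac{C(m_i+1)(m_j+1)}{g}.
\]
\end{thm}

\begin{thm}\label{thmarea}
There is an absolute constant $C$ such that, for every connected stratum $\cH(\alpha)$ of genus $g>2$,
\[
\left|\carea\big(\cH(\alpha)\big)-\frac12\right|\le\frac Cg.
\]
\end{thm}

Substituting Theorem \ref{thmarea} into \eqref{ekz} gives the following consequence, also from \cite{AggSV}.

\begin{cor}
Uniformly over connected strata of genus $g>2$,
\[
\sum_{i=1}^g\lambda_i\big(\cH(\alpha)\big)=\frac1{12}\sum_{i=1}^n\frac{m_i(m_i+2)}{m_i+1}+\frac{\pi^2}{6}+O\Big(\frac1g\Big).
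\]
\end{cor}

We quote the same results that \cite{AggSV} starts from, namely the formulas of Eskin--Masur--Zorich and Vorobets (Propositions \ref{emzsc} and \ref{emzarea}) and the volume asymptotics (Proposition \ref{volumes}). Nothing proved in \cite{AggSV} or \cite{CMSZ} is needed. The plan of isolating the terms with $p=1$ is that of Zorich and Aggarwal, and our evaluation of those terms is Zorich's.

What is new is the treatment of $p\ge2$. The factorials in \cite{EMZ} come from integrating over the areas $A_1,\ldots,A_p$ of the pieces, and we undo that integration. Once the areas are fixed, the zeros choose their pieces independently: a zero of cone angle $2\pi k$ contributes $A_t^k$ when it lies in the $t$-th piece. The sum over all placements of the zeros is therefore a product, with one factor $A_1^k+\cdots+A_p^k$ for each zero. If $A_1$ is the largest area, then for every $k\ge2$
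\[
A_1^k+\cdots+A_p^k\le\Big(A_1+\frac{A_2+\cdots+A_p}{2}\Big)^k.
\]
After this bound the orders of the individual zeros no longer matter, and the integral can be evaluated exactly. The resulting estimate, Lemma \ref{key}, serves for both theorems. It is an instance of the classical principle that convolutions of factorially growing sequences are dominated by their extreme terms (see Bender \cite{Ben}), in a form that is uniform in $p$ and in the zeros.

Section \ref{prelim} recalls the volume asymptotics and proves Lemma \ref{key}. Theorem \ref{thmsc} is deduced in Section \ref{secsc}, and Theorem \ref{thmarea} in Section \ref{secarea}.

\section{Preliminaries}\label{prelim}

\subsection{Notation}

From now on $\cH(\alpha)=\cH(m_1,\ldots,m_n)$ is a connected stratum of genus $g>2$, and all implicit constants are absolute. For $I\subseteq\{1,\ldots,n\}$ we put
\[
k_i=m_i+1\ge2;\qquad k(I)=\sum_{i\in I}k_i;\qquad m_I=(m_i)_{i\in I};\qquad N=\sum_{i=1}^nk_i=2g-2+n.
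\]
For a finite set $J$, let $\mathfrak P_p(J)$ be the set of sequences $I=(I_1,\ldots,I_p)$ of disjoint, possibly empty, sets with union $J$. For an integer $B\ge 2p$, let $\mathcal B_p(B)$ be the set of sequences $b=(b_1,\ldots,b_p)$ of integers $b_t\ge2$ with sum $B$.

\subsection{Masur--Veech Volumes}

Let $\beta=(\beta_1,\ldots,\beta_\ell)$ be a nonempty sequence of nonnegative integers, where an entry $0$ stands for a marked regular point. Put $N(\beta)=\sum_j(\beta_j+1)$. If $\sum_j\beta_j$ is even, then $\cH(\beta)$ has complex dimension $N(\beta)+1$, and we write $\nu_1(\beta)$ for the Masur--Veech volume of its locus of area one surfaces. We use labeled zeros and the normalization of \cite{EMZ}. That is, $\nu_1(\beta)$ is $2\big(N(\beta)+1\big)$ times the Lebesgue measure, in period coordinates, of the set of surfaces of area at most one. If $\sum_j\beta_j$ is odd, we set $\nu_1(\beta)=0$. Define
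\[
v(\beta)=\nu_1(\beta)\prod_{j=1}^{\ell}(\beta_j+1).
\]

\begin{prop}[{\cite[Theorem 1.4]{AggV}}]\label{volumes}
There is an absolute constant $C_0$ such that $|v(\beta)-4|\le C_0/h$ for every $h\ge2$ and every sequence $\beta$ of positive integers with sum $2h-2$.
\end{prop}

In this normalization, adding a marked point changes neither $\nu_1$ nor $v$, and $v(0)=\pi^2/3$. Apart from marked points, there are finitely many strata in each genus, and each has finite positive volume. Hence there is an absolute constant $R\ge1$ such that
\begin{equation}\label{bounded}
v(\alpha)\ge R^{-1},\qquad\text{and}\qquad 0\le v(\beta)\le R\quad\text{for every }\beta.
\end{equation}
Proposition \ref{volumes} then also gives
\begin{equation}\label{ratio}
\frac{v(\beta)}{v(\alpha)}=1+O\Big(\frac1g\Big)\qquad\text{whenever $\cH(\beta)$ has genus $g$ or $g-1$.}
\end{equation}

\subsection{The Main Estimate}

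\begin{lem}\label{key}
Let $J\subseteq\{1,\ldots,n\}$, let $p\ge1$ and $B\ge2p$ be integers, and put $Y=B+k(J)$. Then
\begin{equation}\label{keyeq}
\sum_{b\in\mathcal B_p(B)}\ \sum_{I\in\mathfrak P_p(J)}\ \prod_{t=1}^p\big(b_t+k(I_t)\big)!\ \le\ 100^p\,(Y-2p+2)!.
\end{equation}
\end{lem}

\begin{proof}
Since $x!=\int_0^\infty A^xe^{-A}\,dA$, the left side of \eqref{keyeq} equals
\[
\int_{(0,\infty)^p}\Bigg(\sum_{b\in\mathcal B_p(B)}A_1^{b_1}\cdots A_p^{b_p}\Bigg)\prod_{j\in J}\big(A_1^{k_j}+\cdots+A_p^{k_j}\big)\,e^{-A_1-\cdots-A_p}\,dA_1\cdots dA_p.
\]
By symmetry, this is $p$ times the integral over the region where $A_1=\max_tA_t$. In that region put $S=A_2+\cdots+A_p$ and $u=A_1+S/2$. As $k_j\ge2$, the binomial theorem gives
\[
A_1^{k_j}+\cdots+A_p^{k_j}\le A_1^{k_j}+A_1^{k_j-1}S\le u^{k_j}.
\]
Moreover $A_1\le u$, and $A_t\le\frac23u$ for $t\ge2$. Summing a geometric series in each of $b_2,\ldots,b_p$, which determine $b_1$, we find
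\[
\sum_{b\in\mathcal B_p(B)}A_1^{b_1}\cdots A_p^{b_p}\le u^B\prod_{t=2}^p\ \sum_{b_t\ge2}\Big(\frac{A_t}{u}\Big)^{b_t}\le u^{B-2p+2}\prod_{t=2}^p3A_t^2.
\]
Finally, $A_1+\cdots+A_p=u+S/2$. Take $(u,A_2,\ldots,A_p)$ as variables, which has Jacobian one, and enlarge the region to $(0,\infty)^p$. The left side of \eqref{keyeq} is then at most
\[
p\int_0^\infty u^{Y-2p+2}e^{-u}\,du\,\bigg(\int_0^\infty3A^2e^{-A/2}\,dA\bigg)^{p-1}=p\,48^{p-1}(Y-2p+2)!.
\]
Since $p\le 2^p$, the lemma follows.
\end{proof}

\section{The Saddle Connection Siegel--Veech Constant}\label{secsc}

In this section we prove Theorem \ref{thmsc}. After relabeling the zeros, we may take $(i,j)=(1,2)$. Put $J=\{3,\ldots,n\}$.

\subsection{A Formula for \texorpdfstring{$c_{\mathrm{sc}}^{m_1,m_2}$}{the Saddle Connection Constant}}

We recall the description given in \cite{EMZ}. On a generic surface, a maximal family of $p$ homologous saddle connections from $z_1$ to $z_2$ cuts the surface into $p$ cyclically ordered pieces. The $t$-th piece has a corner of angle $2\pi a_{2t-1}$ at $z_1$ and a corner of angle $2\pi a_{2t}$ at $z_2$, and the zeros in its interior are indexed by a set $I_t$. Here the entries of $a=(a_1,\ldots,a_{2p})$ are positive integers, and
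\begin{equation}\label{datasc}
\sum_{t=1}^pa_{2t-1}=k_1;\qquad\sum_{t=1}^pa_{2t}=k_2;\qquad I\in\mathfrak P_p(J).
\end{equation}
Attach to the $t$-th piece the sequence and the weight
\begin{equation}\label{onepoint}
\alpha_t=(a_{2t-1}+a_{2t}-2,\ m_{I_t});\qquad w_t=a_{2t-1}+a_{2t}-1.
\end{equation}
A \emph{configuration} is a pair $(a,I)$ satisfying \eqref{datasc}, up to rotation of the pieces. Let $\Gamma$ be the group of rotations that fix the pair. (No symmetry reverses the saddle connections, as their endpoints are labeled.)

\begin{prop}[{\cite[Sections 8 and 9]{EMZ}}]\label{emzsc}
The Siegel--Veech constant counting the families with a given configuration is
\begin{equation}\label{emz}
\frac1{|\Gamma|}\cdot\frac{2^{1-p}}{(N-1)!\,\nu_1(\alpha)}\prod_{t=1}^pw_t\,N(\alpha_t)!\,\nu_1(\alpha_t).
\end{equation}
\end{prop}

Each family consists of $p$ saddle connections, and each configuration is represented by $p/|\Gamma|$ pairs $(a,I)$. So $c_{\mathrm{sc}}^{m_1,m_2}$ is the sum, over all pairs $(a,I)$, of \eqref{emz} without the factor $1/|\Gamma|$. Put
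\begin{equation}\label{bx}
b_t=a_{2t-1}+a_{2t};\qquad x_t=b_t+k(I_t).
\end{equation}
Then $N(\alpha_t)=x_t-1$ and
\begin{equation}\label{wv}
w_t\,\nu_1(\alpha_t)=v(\alpha_t)\prod_{j\in I_t}k_j^{-1}.
\end{equation}
Therefore
\begin{equation}\label{formulasc}
\frac{c_{\mathrm{sc}}^{m_1,m_2}\big(\cH(\alpha)\big)}{k_1k_2}=\sum_{p\ge1}\cS_p,\qquad\text{where}\quad\cS_p=\frac{2^{1-p}}{(N-1)!\,v(\alpha)}\sum_{(a,I)}\prod_{t=1}^p(x_t-1)!\,v(\alpha_t),
\end{equation}
and the last sum is over the pairs satisfying \eqref{datasc}.

\begin{prop}\label{tailsc}
There is an absolute constant $C_1$ such that, for all $p\ge2$,
\[
0\le\cS_p\le\frac{C_1^p}{g\,(2p-4)!}.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thmsc} Assuming Proposition \ref{tailsc}]
For $p=1$ there is a single pair $(a,I)$. It has $x_1=N$ and $\alpha_1=(m_1+m_2,m_3,\ldots,m_n)$. Thus $\cS_1=v(\alpha_1)/v(\alpha)=1+O(1/g)$, by \eqref{ratio}. Proposition \ref{tailsc} gives $\sum_{p\ge2}\cS_p=O(1/g)$, and the theorem follows from \eqref{formulasc}.
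\end{proof}

\subsection{Proof of Proposition \ref{tailsc}}

We may assume that $2p\le k_1+k_2$, since otherwise $\cS_p=0$. Each $b\in\mathcal B_p(k_1+k_2)$ arises from at most $\prod_t(b_t-1)$ sequences $a$, and $(b_t-1)\,(x_t-1)!\le x_t!$. By \eqref{bounded} and Lemma \ref{key}, with $B=k_1+k_2$ and $Y=N$,
\[
\cS_p\le\frac{R^{p+1}}{(N-1)!}\sum_{b\in\mathcal B_p(k_1+k_2)}\ \sum_{I\in\mathfrak P_p(J)}\ \prod_{t=1}^px_t!\ \le\ R^{p+1}\,100^p\,\frac{(N-2p+2)!}{(N-1)!}.
\]
The quotient $(N-1)!/(N-2p+2)!$ is a product of $2p-3$ consecutive positive integers, of which the largest is $N-1\ge g$. It is therefore at least $g\,(2p-4)!$, and we may take $C_1=100R^2$. \qed

\section{The Area Siegel--Veech Constant}\label{secarea}

In this section we prove Theorem \ref{thmarea}.

\subsection{A Formula for \texorpdfstring{$\carea$}{the Area Constant}}

We again begin with the description in \cite[Part 2]{EMZ}. On a generic surface, a maximal family of homologous closed saddle connections cuts the surface into a cyclic chain of $p\ge1$ pieces and $q\ge0$ cylinders, with no two cylinders adjacent. Every maximal cylinder lies in exactly one such chain. Choose a direction along the chain and number the pieces accordingly. The $t$-th piece has interior zeros indexed by a set $I_t$, two boundary loops, and two corners described by positive integers $a_{2t-1}$ and $a_{2t}$. There are two types of pieces.
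\begin{itemize}
\item In a \emph{figure eight}, the two loops share their base point, and the corners have angles $2\pi a_{2t-1}$ and $2\pi a_{2t}$. We define $\alpha_t$ and $w_t$ by \eqref{onepoint}.
\item In a \emph{pair of holes}, the two loops are disjoint, and the corners have angles $2\pi a_{2t-1}+\pi$ and $2\pi a_{2t}+\pi$. We define $\alpha_t=(a_{2t-1}-1,\ a_{2t}-1,\ m_{I_t})$ and $w_t=a_{2t-1}a_{2t}$.
\end{itemize}
The corners assemble into zeros by the following rule. Break the cyclic sequence $a_1,\ldots,a_{2p}$ after $a_{2t-1}$ if the $t$-th piece is a pair of holes, and after $a_{2t}$ if a cylinder follows the $t$-th piece. The resulting runs correspond bijectively to the zeros lying on the family, and the order of each such zero is the sum of its run.

A \emph{configuration} $\mathcal C$ consists of all these data, including the labels of the zeros, up to rotation and reversal of the chain. Now let $\Gamma$ be the group of rotations and reversals that fix the data; its order is written $|\Gamma|\cdot|\Gamma_-|$ in \cite{EMZ}.

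\begin{prop}[{\cite[Section 13.3]{EMZ}; \cite{Vor}, \cite[Equation (2.16)]{EKZ}}]\label{emzarea}
With this notation, the Siegel--Veech constant $c(\mathcal C)$ counting the families with configuration $\mathcal C$ is given by \eqref{emz}. If $q(\mathcal C)$ denotes the number of cylinders in $\mathcal C$, then
\[
\carea\big(\cH(\alpha)\big)=\frac1N\sum_{\mathcal C}q(\mathcal C)\,c(\mathcal C).
\]
\end{prop}

The form of the first statement with labeled zeros is also recalled in \cite[Section 3]{Ran}. To remove the factors $q$ and $|\Gamma|$, we read each chain starting from one of its cylinders. (Related bookkeeping by chains appears in \cite{vIS}.)

\begin{definition}\label{rooted}
A \emph{rooted chain} with $p$ pieces consists of:
\begin{enumerate}
\item a sequence of $r\ge1$ distinct indices $i_1,\ldots,i_r\in\{1,\ldots,n\}$, for which we write $M_s=m_{i_1}+\cdots+m_{i_s}$ and $J=\{1,\ldots,n\}\setminus\{i_1,\ldots,i_r\}$;
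\item a sequence $a=(a_1,\ldots,a_{2p})$ of positive integers with sum $M_r$, whose partial sums include $M_1,\ldots,M_r$;
\item an element $I\in\mathfrak P_p(J)$.
\end{enumerate}
Its $t$-th piece is a pair of holes if $a_1+\cdots+a_{2t-1}$ is one of the $M_s$, and a figure eight otherwise. A cylinder follows the $t$-th piece if $a_1+\cdots+a_{2t}$ is one of the $M_s$.
\end{definition}

By the rule above, rooted chains are exactly the lists obtained from configurations by choosing a cylinder and a direction, and then reading the zeros, corners and pieces in order. For a given $\mathcal C$ there are $2q(\mathcal C)$ such choices. The group $\Gamma$ acts freely on them, and two choices give the same list exactly when they lie in the same orbit. So $\mathcal C$ gives rise to $2q(\mathcal C)/|\Gamma|$ rooted chains. Since \eqref{wv} holds for both types of pieces, Proposition \ref{emzarea} becomes
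\begin{equation}\label{formulaarea}
\carea\big(\cH(\alpha)\big)=\sum_{p\ge1}\cA_p,\qquad\text{where}\quad\cA_p=\frac{1}{2^pN!\,v(\alpha)}\sum k_{i_1}\cdots k_{i_r}\prod_{t=1}^pN(\alpha_t)!\,v(\alpha_t),
\end{equation}
and the last sum is over the rooted chains with $p$ pieces. This is the sum of \cite[Proposition 4.2]{AggSV}, differently indexed. With $b_t$ and $x_t$ as in \eqref{bx}, we have
\begin{equation}\label{Nt}
N(\alpha_t)=x_t-1\ \text{ for a figure eight};\qquad N(\alpha_t)=x_t\ \text{ for a pair of holes}.
\end{equation}

\begin{rem}
As a check on the normalization, take $\alpha=(3,1)$. There are four rooted chains with $p=1$ and two with $p=2$. The known volumes $\nu_1(2)=\frac{\pi^4}{120}$, $\nu_1(1,1)=\frac{\pi^4}{135}$ and $\nu_1(3,1)=\frac{16\pi^6}{42525}$ give $\cA_1=\frac{903}{256\pi^2}$ and $\cA_2=\frac{105}{256\pi^2}$. Thus $\carea=\frac{63}{16\pi^2}$, and \eqref{ekz} returns the known sum of exponents $\frac74$.
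\end{rem}

\subsection{The \texorpdfstring{$p=1$}{p=1} Term}

The following computation is due to Zorich \cite[Appendix]{AggV}. A rooted chain with one piece has $r\le2$. For each ordered pair $i_1\ne i_2$ there is one such chain, with $a=(m_{i_1},m_{i_2})$, and its piece is a pair of holes. For each single index $i_1$ there are $m_{i_1}-1=k_{i_1}-2$ such chains, and their pieces are figure eights. In all cases $N(\alpha_1)=N-2$, and $\cH(\alpha_1)$ has genus $g-1$. All terms being nonnegative, \eqref{ratio} gives
\begin{equation}\label{leading}
\cA_1=\frac{1+O(1/g)}{2N(N-1)}\Bigg(\sum_{i\ne j}k_ik_j+\sum_{i}k_i(k_i-2)\Bigg)=\frac{N-2}{2(N-1)}\big(1+O(1/g)\big).
\end{equation}
The other terms are controlled by the next proposition.

\begin{prop}\label{tailarea}
There is an absolute constant $C_2$ such that, for all $p\ge2$,
\[
0\le\cA_p\le\frac{C_2^p}{g^2\,(2p-4)!}.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thmarea} Assuming Proposition \ref{tailarea}]
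Since $N-1\ge g$, \eqref{leading} gives $\cA_1=\frac12+O(1/g)$. Proposition \ref{tailarea} gives $\sum_{p\ge2}\cA_p=O(1/g^2)$. Now apply \eqref{formulaarea}.
\end{proof}

\begin{rem}
Chen--M\"oller--Sauvaget--Zagier \cite[Theorem 1.5]{CMSZ} refine Proposition \ref{volumes} to $v(\beta)=4-\frac{2\pi^2}{3N(\beta)}+O(h^{-2})$. With this input, the error in \eqref{leading} improves to $O(1/g^2)$. Proposition \ref{tailarea} then recovers, for connected strata, their expansion $\carea=\frac12-\frac1{2N}+O(1/g^2)$.
\end{rem}

\subsection{Proof of Proposition \ref{tailarea}}

Every rooted chain with $p$ pieces satisfies
\begin{equation}\label{ranges}
r\le2p\le M_r\le2g-2\le N-r.
\end{equation}
In particular, we may assume that $p\le g-1$.

Fix $i_1,\ldots,i_r$ satisfying \eqref{ranges}, and fix $b\in\mathcal B_p(M_r)$ and $I\in\mathfrak P_p(J)$. Consider the sequences $a$ compatible with these data. For each $t$ there are two cases.
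\begin{itemize}
\item Some $M_s$ lies strictly between $b_1+\cdots+b_{t-1}$ and $b_1+\cdots+b_t$. Then it must equal $a_1+\cdots+a_{2t-1}$. So there is at most one choice of $(a_{2t-1},a_{2t})$, and the piece is a pair of holes.
\item No $M_s$ lies in this open interval. Then there are $b_t-1\le x_t$ choices of $(a_{2t-1},a_{2t})$, and the piece is a figure eight.
\end{itemize}
In either case, \eqref{Nt} shows that the sum of $N(\alpha_t)!$ over these choices is at most $x_t!$. We may therefore apply Lemma \ref{key}, with $B=M_r$ and $Y=M_r+k(J)=N-r$. Together with \eqref{bounded}, it yields
\[
\cA_p\le\frac{R^{p+1}\,100^p}{N!}\sum_{r=1}^{\min\{n,2p\}}(N-r-2p+2)!\sum_{i_1,\ldots,i_r\text{ distinct}}k_{i_1}\cdots k_{i_r}.
\]
Divide a set of $N$ points into blocks of sizes $k_1,\ldots,k_n$. The inner sum counts the ordered $r$-tuples of points that lie in distinct blocks, so it is at most $N!/(N-r)!$. Hence
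\[
\cA_p\le R^{p+1}\,100^p\sum_{r=1}^{\min\{n,2p\}}\frac{(N-r-2p+2)!}{(N-r)!}.
\]
The quotient $(N-r)!/(N-r-2p+2)!$ is a product of $2p-2$ consecutive positive integers. The two largest are at least $2g-3\ge g$, so the product is at least $g^2\,(2p-4)!$. There are at most $2p\le2^p$ values of $r$, and we may take $C_2=200R^2$. \qed

\end{document}
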